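\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\csupp}{csupp}
\DeclareMathOperator{\interior}{interior}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\title{Log-concave approximation via a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"umbgen, Samworth and Schuhmacher (2011) proved that a distribution $Q$ on $\R^d$ has a unique best log-concave approximation, in the sense of maximum likelihood, precisely when it has a mean $\mu$ and no hyperplane carries all of its mass. We give a short, self-contained proof. It rests on the inequality $\phi(\mu+z)+\phi(\mu-z)\ge 2\int\phi\,dQ$, valid for concave log-densities $\phi$ and for all $z$ in a ball that depends only on $Q$. The same estimates yield their theorems on weak upper semicontinuity and on continuity in Mallows distance.
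\end{abstract}

\section{Introduction}

Log-concavity of a density is a shape constraint under which maximum likelihood estimation works without any tuning parameter. The estimator was analyzed on the real line by Walther (2002) and D\"umbgen and Rufibach (2009), among others, and in higher dimensions by Cule, Samworth and Stewart (2010). Its population version maximizes $\int\log f\,dQ$ over all log-concave densities $f$, for a given distribution $Q$. Cule and Samworth (2010) constructed this maximizer for a large class of absolutely continuous $Q$. See Samworth (2018, 2025) for surveys.

The definitive result is Theorem~2.2 of D\"umbgen, Samworth and Schuhmacher (2011), cited below as [DSS]. The supremum is finite exactly when $Q$ has a finite first moment and is not concentrated on a hyperplane, and it is then attained at a unique upper semicontinuous density. The purpose of this paper is to simplify the proof of that theorem. Both surveys quote it from [DSS], and we know of no later proof along different lines.

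The difficulty is to control a maximizing sequence of log-densities when $Q$ may be singular. In [DSS] this takes three stages. An upper bound comes from a volume estimate for level sets (their Lemma~4.1), combined with the fact that convex sets of small volume have $Q$-measure bounded away from one (Lemma~2.1). A lower bound comes from a version of halfspace depth (Lemma~2.13). An exponential envelope comes from the simplex inequalities of Schuhmacher, H\"usler and D\"umbgen (2011). A selection theorem (Lemma~4.2) then provides a limit. The four lemmas are proved in a separate technical report.

We replace the three stages with one inequality. If $Q$ has mean $\mu$, then
\[
\phi(\mu+z)+\phi(\mu-z)\ \ge\ 2\int\phi\,dQ
\]
for every concave log-density $\phi$ and every $z$ in an explicit ball. This follows by integrating the identity $2\min(s,t)=s+t-|s-t|$. It gives an upper bound for $\phi$ everywhere and a lower bound on one ball, and existence requires no further estimate. A short limit lemma then settles both existence and uniqueness. The outer scheme, a maximizing sequence followed by Fatou's lemma, remains that of Cule and Samworth (2010) and [DSS].

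Two later papers contain related ideas. In their work on moment measures, Cordero-Erausquin and Klartag (2015, Lemmas~16 and~17) use a supporting hyperplane to bound a nonnegative convex function by its integral, and deduce a compactness result. Barber and Samworth (2021) measure the nondegeneracy of $Q$ by its smallest directional mean absolute deviation, which is within a factor of two of our radius. They also bound the approximating density from below on a ball around $\mu$. Their argument presupposes the theorem of [DSS] and uses estimates for isotropic log-concave densities.

Section~\ref{sec:results} states the theorem and the inequality. It also states the two continuity theorems of [DSS], which we recover in full from the same lemmas. All proofs are in Section~\ref{sec:proofs}. They use only textbook convex analysis and measure theory.

\section{The log-concave approximation}
\label{sec:results}

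We keep the notation of [DSS]. The class $\Phi$ consists of all upper semicontinuous, concave $\phi:\R^d\to[-\infty,\infty)$ with $\phi(x)\to-\infty$ as $\|x\|\to\infty$. We write $\dom(\phi):=\{\phi>-\infty\}$, and call $\phi\in\Phi$ a \emph{log-density} if $\int e^{\phi(x)}\,dx=1$. For a probability distribution $Q$ on $\R^d$ put
\[
L(\phi,Q):=\int\phi\,dQ-\int e^{\phi(x)}\,dx+1,
\qquad
L(Q):=\sup_{\phi\in\Phi}L(\phi,Q).
\]

The convex support $\csupp(Q)$ is the intersection of all closed convex sets of $Q$-measure one. Its complement is a union of open null sets, and countably many of them suffice, so $Q(\csupp(Q))=1$. A convex set has empty interior exactly when it lies in a hyperplane. Hence $\csupp(Q)$ has interior points if and only if $Q(H)<1$ for all hyperplanes $H$. Let $\QQ_o$ be the class of such $Q$, and let $\QQ^1$ be the class of all $Q$ with
\[
\gamma(Q):=\int\|x\|\,Q(dx)<\infty .
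\]

\subsection{Existence, uniqueness and a two-point inequality}

\begin{Theorem}[{[DSS], Theorem 2.2}]
\label{thm:main}
We have $L(Q)=-\infty$ if $Q\notin\QQ^1$, and $L(Q)=+\infty$ if $Q\in\QQ^1\setminus\QQ_o$. If $Q\in\QQ_o\cap\QQ^1$, then $L(Q)$ is real, and exactly one function $\psi=\psi(\cdot\,|\,Q)\in\Phi$ satisfies $L(\psi,Q)=L(Q)$. It is a log-density, and
\[
\interior(\csupp(Q))\subseteq\dom(\psi)\subseteq\csupp(Q).
\]
\end{Theorem}

Our estimates are expressed through the smallest mean distance from $Q$ to a hyperplane,
\[
r(Q):=\inf_{\|u\|=1,\ c\in\R}\ \int|u^\top x-c|\,Q(dx).
\]
Clearly $r(Q)=0$ if $Q\notin\QQ_o$. The converse holds as well, and it is stable under weak convergence $\to_w$.

\begin{Lemma}
\label{lem:radius}
Let $Q\in\QQ_o$. Then $r(Q)>0$. More generally, $\liminf_n r(Q_n)>0$ whenever $Q_n\to_w Q$.
\end{Lemma}

\begin{Lemma}[Two-point inequality]
\label{lem:twopoint}
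Let $Q\in\QQ^1$ have mean $\mu$, and let $\phi\in\Phi$. Then
\begin{equation}
\label{eq:twopoint}
\phi(\mu+z)+\phi(\mu-z)\ \ge\ 2\int\phi\,dQ
\qquad\text{whenever }\|z\|\le r(Q).
\end{equation}
\end{Lemma}

\begin{Remark}[An explicit bound]
Let $Q\in\QQ_o\cap\QQ^1$ and $\psi=\psi(\cdot\,|\,Q)$. By (\ref{eq:twopoint}), the average of $e^{\psi(\mu+z)}$ and $e^{\psi(\mu-z)}$ is at least $e^{L(Q)}$. Integrating over $z$ with respect to Lebesgue measure $\Leb$ gives
\[
L(Q)\le-\log\Leb\{z:\|z\|\le r(Q)\}.
\]
For $d=1$, $r(Q)$ is the mean absolute deviation from a median, and this is the first inequality in Lemma~3.1 of [DSS].
\end{Remark}

\begin{Remark}[Zonoids]
Suppose that $\mu+z=\int x\,g(x)\,Q(dx)$ with $0\le g\le2$ and $\int g\,dQ=1$. Then Jensen's inequality for the weights $g$ and $2-g$ also gives the inequality in (\ref{eq:twopoint}). Such points form the zonoid trimmed region of level $1/2$ of Koshevoy and Mosler (1997). So Lemma~\ref{lem:twopoint} is close to known facts, and our contribution is its use in the present problem. The proof below does not involve zonoids.
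\end{Remark}

\subsection{Dependence on $Q$}

The Mallows (or Wasserstein) distance $D_1(Q,Q')$ on $\QQ^1$ is the infimum of $\Ex\|X-X'\|$ over all couplings of $X\sim Q$ and $X'\sim Q'$. Recall that $D_1(Q_n,Q)\to0$ if and only if $Q_n\to_w Q$ and $\gamma(Q_n)\to\gamma(Q)$ [Villani (2003), Theorem~7.12].

\begin{Theorem}[{[DSS], Theorem 2.14}]
\label{thm:weak}
If $Q_n\to_w Q\in\QQ_o$, then $\limsup_n L(Q_n)\le L(Q)$, and
\[
\liminf_{n\to\infty}L(Q_n)<L(Q)
\quad\Longleftrightarrow\quad
\limsup_{n\to\infty}\gamma(Q_n)>\gamma(Q).
\]
\end{Theorem}

\begin{Theorem}[{[DSS], Theorem 2.15}]
\label{thm:mallows}
If $Q_n,Q\in\QQ^1$ and $D_1(Q_n,Q)\to0$, then $L(Q_n)\to L(Q)$ in $(-\infty,\infty]$. If also $Q\in\QQ_o$, then $Q_n\in\QQ_o$ for large $n$, and for $f_n:=e^{\psi(\cdot|Q_n)}$ and $f:=e^{\psi(\cdot|Q)}$ we have
\begin{align}
\limsup_{n\to\infty,\ x\to y}f_n(x)&\le f(y)
&&\text{for }y\in\R^d,\label{eq:fsup}\\
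\lim_{n\to\infty,\ x\to y}f_n(x)&=f(y)
&&\text{for }y\notin\partial\{f>0\},\label{eq:flim}
\end{align}
and $\int|f_n(x)-f(x)|\,dx\to0$.
\end{Theorem}

\section{Proofs}
\label{sec:proofs}

We use the following standard facts [Rockafellar (1970), Theorems 6.3, 7.4, 10.1 and 12.1; Lang (1986)]. In the last two, $\phi:\R^d\to[-\infty,\infty)$ is concave with nonempty domain.
\begin{itemize}
\item[(C.1)] A convex set has the same interior as its closure, and its boundary is a Lebesgue null set.
\item[(C.2)] The function $\phi$ is continuous on $\interior(\dom(\phi))$. Its least upper semicontinuous majorant $\cl\phi$ is concave and equals $\phi$ outside the boundary of $\dom(\phi)$.
\item[(C.3)] If $\phi$ is upper semicontinuous, it is the pointwise infimum of its affine majorants.
\end{itemize}

We also record two familiar observations. First, if a convex set $K$ contains a ball with center $x_o$ and radius $\rho$, then
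\begin{equation}
\label{eq:cone}
\|x-x_o\|\le C(d,\rho)\Leb(K)\qquad\text{for all }x\in K,
\end{equation}
because $K$ contains a cone of height $\|x-x_o\|$ over a $(d-1)$-dimensional disc of radius $\rho$. Second, let $\phi\le M$ be concave with $\phi(x_o)\ge m$, and let $\phi\le m-1$ on the sphere of radius $R$ around $x_o$. Then
\begin{equation}
\label{eq:tail}
\phi(x)\le M+1-\|x-x_o\|/R\qquad\text{for all }x\in\R^d .
\end{equation}
This is trivial inside the sphere. Outside, it follows from $(1-t)m+t\phi(x)\le m-1$ with $t=R/\|x-x_o\|$. In particular, each $\phi\in\Phi$ has a majorant $a-b\|\cdot\|$ with $b>0$.

\begin{proof}[Proof of Lemma \ref{lem:radius}]
Take $X_n\sim Q_n$ and $X\sim Q$ with $X_n\to X$ almost surely. For the first claim let $X_n=X$; for the second use Skorohod's representation. If $\liminf_n r(Q_n)=0$, then along a subsequence there are unit vectors $u_n\to u$ and numbers $c_n\to c\in[-\infty,\infty]$ with $\Ex|u_n^\top X_n-c_n|\to0$. Fatou's lemma gives $\Ex|u^\top X-c|=0$. So $c$ is finite and $Q$ is concentrated on a hyperplane, a contradiction.
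\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
We may assume $\dom(\phi)\ne\varnothing$. Let $A_1,A_2\ge\phi$ be affine functions with gradients $v_1,v_2$. Then $2\phi\le A_1+A_2-|A_1-A_2|$, and $\int|A_1-A_2|\,dQ\ge r(Q)\|v_1-v_2\|$ by the definition of $r(Q)$. Hence
\begin{align*}
2\int\phi\,dQ
&\le A_1(\mu)+A_2(\mu)-r(Q)\|v_1-v_2\|\\
&\le A_1(\mu)+A_2(\mu)+(v_1-v_2)^\top z
\ =\ A_1(\mu+z)+A_2(\mu-z).
\end{align*}
Take the infimum over $A_1$ and $A_2$, using (C.3).
\end{proof}

The next lemma contains both bounds needed for Theorem~\ref{thm:main}. Here and in Lemma~\ref{lem:limit} we contract a ball towards a point, a standard device that also appears in Schuhmacher, H\"usler and D\"umbgen (2011, Section~4.2).

\begin{Lemma}
\label{lem:bounds}
Let $Q\in\QQ^1$ have mean $\mu$, let $0<r\le r(Q)$, and let $V$ be the volume of a ball of radius $r/2$. Every log-density $\phi$ with $\int\phi\,dQ\ge\ell\in\R$ satisfies
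\[
\phi\le M:=-\ell-2\log V\quad\text{on }\R^d,
\qquad
\phi\ge m:=2\ell-M\quad\text{on }\{x:\|x-\mu\|\le r\}.
\]
\end{Lemma}

\begin{proof}
Fix $x$, put $y:=(x+\mu)/2$, and let $\|z\|\le r/2$. Since $y\pm z$ is the midpoint of $x$ and $\mu\pm2z$, concavity and (\ref{eq:twopoint}) give $\phi(y+z)+\phi(y-z)\ge\phi(x)+\ell$. By the inequality between arithmetic and geometric means,
\[
1\ \ge\ \int_{\|z\|\le r/2}\frac{e^{\phi(y+z)}+e^{\phi(y-z)}}{2}\,dz\ \ge\ Ve^{(\phi(x)+\ell)/2}.
\]
Thus $\phi(x)\le M$. Now (\ref{eq:twopoint}) gives $\phi(\mu+z)\ge2\ell-M$ for $\|z\|\le r$.
\end{proof}

Since $Q$ may charge Lebesgue null sets, we need a limit that dominates the sequence at every point. A lower bound on a single ball is enough for this.

\begin{Lemma}
\label{lem:limit}
Let $\phi_1,\phi_2,\ldots$ be log-densities with $\phi_n\le M$ on $\R^d$ and $\phi_n\ge m$ on an open ball $B$, where $m,M\in\R$. Suppose that $\lim_n\phi_n(z)\in[-\infty,M]$ exists for all $z$ in a dense set $D\subseteq\R^d$. Then $\psi:=\cl(\liminf_n\phi_n)$ belongs to $\Phi$, $\int e^{\psi(x)}\,dx\le1$, and
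\begin{equation}
\label{eq:limsup}
\limsup_{n\to\infty}\phi_n(x_n)\le\psi(x)\qquad\text{whenever }x_n\to x .
\end{equation}
\end{Lemma}

\begin{proof}
A lower limit of concave functions is concave. So $\psi$ is concave and upper semicontinuous, with $\psi\le M$ on $\R^d$ and $\psi\ge m$ on $B$. By (C.1) and (C.2) it equals $\liminf_n\phi_n$ almost everywhere, and Fatou's lemma gives $\int e^{\psi(x)}\,dx\le1$. For $s\le m$ the convex set $\{\psi\ge s\}$ contains $B$ and has finite volume, so it is bounded by (\ref{eq:cone}). Thus $\psi\in\Phi$.

For $0<t<1$ pick $z_t\in D$ in the open ball $(1-t)x+tB$. For large $n$ we have $z_t\in(1-t)x_n+tB$, so by concavity
\[
\psi(z_t)\ \ge\ \lim_{n\to\infty}\phi_n(z_t)\ \ge\ (1-t)\limsup_{n\to\infty}\phi_n(x_n)+tm .
\]
As $t\downarrow0$ we have $z_t\to x$, and upper semicontinuity of $\psi$ yields (\ref{eq:limsup}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
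The two infinite cases are handled as in [DSS]. If $\gamma(Q)=\infty$, the majorant $a-b\|\cdot\|$ shows that $\int\phi\,dQ=-\infty$ for every $\phi\in\Phi$. If $\gamma(Q)<\infty$ and $Q(H)=1$ for a hyperplane $H$, let $\phi$ equal $c-\|\cdot\|$ on $H$ and $-\infty$ elsewhere. Then $L(\phi,Q)=c-\gamma(Q)+1$, and $c$ is arbitrary.

Now let $Q\in\QQ_o\cap\QQ^1$, so that $r(Q)>0$ and $L(Q)\ge L(-\|\cdot\|,Q)>-\infty$. If $L(\phi,Q)>-\infty$, then $Q(\dom(\phi))=1$. So the closure of $\dom(\phi)$ contains $\csupp(Q)$, and (C.1) gives
\begin{equation}
\label{eq:dom}
\interior(\csupp(Q))\subseteq\dom(\phi).
\end{equation}
Hence $Z:=\int e^{\phi(x)}\,dx\in(0,\infty)$. Replacing $\phi$ with $\phi-\log Z$ adds $Z-1-\log Z$ to $L(\phi,Q)$, and this amount is positive unless $Z=1$. It therefore suffices to consider log-densities, and every maximizer is one.

\emph{Existence.} Fix a real $\ell<L(Q)$ and log-densities $\phi_n$ with $\ell\le\int\phi_n\,dQ\to L(Q)$. They obey the bounds of Lemma~\ref{lem:bounds} with $r=r(Q)$; in particular $L(Q)\le M<\infty$. Pass to a diagonal subsequence that converges in $[-\infty,M]$ at every rational point, and take $\psi$ from Lemma~\ref{lem:limit}. By Fatou's lemma for $M-\phi_n$, by (\ref{eq:limsup}), and since $\int e^{\psi(x)}\,dx\le1$,
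\[
L(Q)\ \le\ \int\limsup_{n\to\infty}\phi_n\,dQ\ \le\ \int\psi\,dQ\ \le\ L(\psi,Q).
\]

\emph{Uniqueness.} If $\psi_1$ and $\psi_2$ are maximizers, then
\[
0\ \ge\ L\Bigl(\frac{\psi_1+\psi_2}{2},Q\Bigr)-L(Q)
\ =\ \frac12\int\bigl(e^{\psi_1(x)/2}-e^{\psi_2(x)/2}\bigr)^2\,dx ,
\]
so they agree on a dense set. Both obey the bounds of Lemma~\ref{lem:bounds}. Thus Lemma~\ref{lem:limit} applies to the sequence $\psi_1,\psi_2,\psi_1,\psi_2,\ldots$, whose lower limit $\min(\psi_1,\psi_2)$ is already upper semicontinuous. Now (\ref{eq:limsup}) gives $\max(\psi_1,\psi_2)\le\min(\psi_1,\psi_2)$ everywhere.

\emph{The domain.} The first inclusion is (\ref{eq:dom}). Setting $\psi$ to $-\infty$ outside $\csupp(Q)$ keeps it in $\Phi$ and does not decrease $L(\psi,Q)$. By uniqueness this leaves $\psi$ unchanged, which is the second inclusion.
\end{proof}

This completes the proof of the main theorem. For the two continuity theorems we need a lower and an upper bound on $L(Q_n)$. The lower bound uses Lipschitz majorants, an idea from [DSS]. Finite minima of affine functions suffice for it, and degenerate $Q$ need no separate treatment.

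\begin{Lemma}
\label{lem:lower}
If $Q_n,Q\in\QQ^1$ and $D_1(Q_n,Q)\to0$, then $\liminf_n L(Q_n)\ge L(Q)$.
\end{Lemma}

\begin{proof}
Let $\phi\in\Phi$ have $L(\phi,Q)>-\infty$ and majorant $a-b\|\cdot\|$ with $b>0$. By (C.3), the open halfspaces $\{(x,s):s>A(x)\}$ with affine $A\ge\phi$ cover $\{(x,s):s>\phi(x)\}$. A countable subcover gives $\phi=\inf_jA_j$. The functions $\phi^{(k)}:=\min(a-b\|\cdot\|,A_1,\ldots,A_k)$ lie in $\Phi$, are Lipschitz, and decrease to $\phi$. Hence
\[
\liminf_{n\to\infty}L(Q_n)\ge\lim_{n\to\infty}L(\phi^{(k)},Q_n)=L(\phi^{(k)},Q)
\ge\int\phi\,dQ-\int e^{\phi^{(k)}(x)}\,dx+1 .
\]
By dominated convergence, the right side tends to $L(\phi,Q)$ as $k\to\infty$.
\end{proof}

For the upper bound we repeat the existence proof with varying $Q$. We obtain an exponential envelope as Cule and Samworth (2010) do in the proof of their Theorem~4. The final use of Skorohod's representation and Fatou's lemma follows [DSS].

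\begin{Lemma}
\label{lem:upper}
Suppose that $Q_n\to_w Q\in\QQ_o$, $L(Q_n)\to\lambda\in(-\infty,\infty]$ and $\gamma(Q_n)\to\gamma_*\in[0,\infty]$. Then $\gamma(Q)\le\gamma_*<\infty$. The functions $\psi_n:=\psi(\cdot\,|\,Q_n)$ exist for large $n$, and a subsequence of them satisfies the hypotheses of Lemma~\ref{lem:limit}. For the resulting $\psi\in\Phi$ and some $b>0$,
\begin{equation}
\label{eq:gap}
\lambda+b\bigl(\gamma_*-\gamma(Q)\bigr)\le L(\psi,Q)\le L(Q).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:radius} we may discard finitely many terms and assume that $r(Q_n)\ge r>0$ and $L(Q_n)\ge\ell\in\R$. Then $Q_n\in\QQ_o\cap\QQ^1$, so $Q_n$ has a mean $\mu_n$ and $\psi_n$ exists. Lemma~\ref{lem:bounds} applies to $\psi_n$ with $m$ and $M$ independent of $n$. The convex set $\{\psi_n\ge m-1\}$ contains the ball of radius $r$ around $\mu_n$ and has volume at most $e^{1-m}$. So (\ref{eq:cone}) and (\ref{eq:tail}) provide $b>0$, independent of $n$, such that
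\begin{equation}
\label{eq:envelope}
\psi_n(x)\le M+1-b\|x-\mu_n\|\qquad\text{for all }x\in\R^d .
\end{equation}

Take $X_n\sim Q_n$ and $X\sim Q$ with $X_n\to X$ almost surely. Integrating (\ref{eq:envelope}) gives $\Ex\|X_n-\mu_n\|\le(M+1-\ell)/b$. By Fatou's lemma no subsequence of $\|\mu_n\|$ tends to infinity. Thus $(\mu_n)_n$ is bounded and $\gamma_*<\infty$. Fatou's lemma also gives $\gamma(Q)\le\gamma_*$.

Pass to a subsequence along which $\mu_n$ converges and $\psi_n$ converges at all rational points. Let $B$ be the open ball of radius $r/2$ around $\lim_n\mu_n$. Eventually $\psi_n\ge m$ on $B$, so Lemma~\ref{lem:limit} applies. By (\ref{eq:envelope}), the variables $\psi_n(X_n)+b\|X_n\|$ are bounded above by a constant. Fatou's lemma and (\ref{eq:limsup}) now yield
\[
\lambda+b\gamma_*
=\lim_{n\to\infty}\Ex\bigl(\psi_n(X_n)+b\|X_n\|\bigr)
\le\Ex\bigl(\psi(X)+b\|X\|\bigr)
\le L(\psi,Q)+b\gamma(Q).\qedhere
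\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Consider any subsequence along which $L(Q_n)\to\lambda$ and $\gamma(Q_n)\to\gamma_*$ in the extended real line. Either $\lambda=-\infty$ or (\ref{eq:gap}) holds, so $\lambda\le L(Q)$. If $\gamma_*>\gamma(Q)$, then $Q\in\QQ^1$ and $L(Q)$ is real, so $\lambda<L(Q)$ in both cases. This proves the first assertion and the implication from right to left.

Conversely, let $\limsup_n\gamma(Q_n)\le\gamma(Q)$. We must show that $\liminf_nL(Q_n)\ge L(Q)$. If $\gamma(Q)=\infty$, this holds because $L(Q)=-\infty$. Otherwise $\gamma(Q_n)\to\gamma(Q)$, since $\gamma$ is weakly lower semicontinuous. Then $D_1(Q_n,Q)\to0$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mallows}]
If $Q\notin\QQ_o$, then $L(Q)=\infty$, and Lemma~\ref{lem:lower} is all that is needed. Let $Q\in\QQ_o$. Then $Q_n\in\QQ_o$ for large $n$ by Lemma~\ref{lem:radius}, and $L(Q_n)\to L(Q)$ by Lemma~\ref{lem:lower} and Theorem~\ref{thm:weak}.

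For (\ref{eq:fsup}) and (\ref{eq:flim}) it suffices to find, within any subsequence, a further one along which they hold. Take the one from Lemma~\ref{lem:upper}. Here $\lambda=L(Q)$, so (\ref{eq:gap}) and uniqueness show that $\psi=\psi(\cdot\,|\,Q)$. Thus (\ref{eq:limsup}) gives (\ref{eq:fsup}), and it gives (\ref{eq:flim}) wherever $f(y)=0$.

It remains to treat $x_n\to y\in U:=\interior(\dom(\psi))$. By (C.1) and (C.2), on $U$ the function $\psi$ is continuous and equals $\liminf_n\psi_n$. Let $y_o$ be the center of $B$. For small $t>0$ the point $z_t:=(y-ty_o)/(1-t)$ lies in $U$, and $x_n\in(1-t)z_t+tB$ for large $n$. Therefore
\[
\liminf_{n\to\infty}\psi_n(x_n)\ \ge\ (1-t)\psi(z_t)+tm\ \to\ \psi(y)\qquad(t\downarrow0).
\]
This proves (\ref{eq:flim}). In particular $f_n\to f$ almost everywhere, and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\section*{References}
\begingroup
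\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Barber, R. F. and Samworth, R. J. (2021). Local continuity of log-concave projection, with applications to estimation under model misspecification. \emph{Bernoulli} \textbf{27} 2437--2472.

Cordero-Erausquin, D. and Klartag, B. (2015). Moment measures. \emph{J. Funct. Anal.} \textbf{268} 3834--3866. Numbering as in arXiv:1304.0630.

Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} \textbf{4} 254--270.

Cule, M., Samworth, R. and Stewart, M. (2010). Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{J. R. Stat. Soc. Ser. B} \textbf{72} 545--607.

D\"umbgen, L. and Rufibach, K. (2009). Maximum likelihood estimation of a log-concave density and its distribution function: Basic properties and uniform consistency. \emph{Bernoulli} \textbf{15} 40--68.

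D\"umbgen, L., Samworth, R. and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} \textbf{39} 702--730.

Koshevoy, G. and Mosler, K. (1997). Zonoid trimming for multivariate distributions. \emph{Ann. Statist.} \textbf{25} 1998--2017.

Lang, R. (1986). A note on the measurability of convex sets. \emph{Arch. Math.} \textbf{47} 90--92.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton Univ. Press, Princeton, NJ.

Samworth, R. J. (2018). Recent progress in log-concave density estimation. \emph{Statist. Sci.} \textbf{33} 493--509.

Samworth, R. J. (2025). Nonparametric inference under shape constraints: past, present and future. arXiv:2509.26040.

Schuhmacher, D., H\"usler, A. and D\"umbgen, L. (2011). Multivariate log-concave distributions as a nearly parametric model. \emph{Stat. Risk Model.} \textbf{28} 277--295. Numbering as in arXiv:0907.0250.

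Villani, C. (2003). \emph{Topics in Optimal Transportation}. Amer. Math. Soc., Providence, RI.

Walther, G. (2002). Detecting the presence of mixing with multiscale maximum likelihood. \emph{J. Amer. Statist. Assoc.} \textbf{97} 508--513.

\endgroup

\end{document}
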